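\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=.85in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Jump or burst: What tick data can and cannot identify}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper proves that price jumps and bursts of volatility can be exactly observationally equivalent. Take any L\'evy martingale with a Brownian component and a jump density bounded below by a Gaussian curve, and any $\Delta>0$. We construct a continuous stochastic volatility martingale with stationary increments that has the same joint distribution at every set of dates at least $\Delta$ apart. A single process serves all such sampling schemes. With finite variance, the share of quadratic variation due to jumps can be set to any value in $[0,1)$ without changing any of these distributions. As a consequence, this share is identified from noisy tick data if and only if the time between ticks can be arbitrarily short. The construction extends to stochastic volatility models with leverage. Under a pricing measure, it gives a continuous model that reproduces the price of every option whose fixing dates are at least $\Delta$ apart.
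\end{abstract}

\section{Introduction}

Jumps have been part of the standard description of asset prices since Press (1967) and Merton (1976). They are used to account for the tails of returns, for the shape of the implied volatility surface, and for the risk that remains in a hedged position. Yet a jump is a property of the path between observations, and the evidence for it comes from prices recorded at separate points in time. In this paper, we ask whether such prices determine the jump component at all when volatility is left unrestricted. We show that they do not if there is any lower bound on the time between observations, however small, and that they do otherwise.

The early evidence rests on parametric models (e.g., Bates, 1996; Pan, 2002; Eraker, Johannes, and Polson, 2003). Later work uses intraday returns and lets the sampling interval shrink (e.g., Barndorff-Nielsen and Shephard, 2004; Lee and Mykland, 2008; A\"it-Sahalia and Jacod, 2009). Christensen, Oomen, and Podolskij (2014) take this approach to the tick frequency. Their estimate of the jump share falls from roughly 10\% in sparsely sampled data to roughly 1\%, and they attribute the difference to short bursts of volatility that resemble jumps at a coarse scale. They support this hypothesis with data, simulations, and a bias expansion for bi-power variation. This leaves a basic question open. Is the confusion a weakness of particular statistics, which a better method or a longer sample would remove, or is the information absent from the data?

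Within narrow model classes the information is present. The law of one return determines a L\'evy process, and A\"it-Sahalia (2004) shows how accurately its two components can be separated. For scalar Markov processes, A\"it-Sahalia (2002) shows that the transition density at a fixed interval can rule out continuous paths. Both arguments exclude latent volatility.

\begin{table}[ht]
\caption{Selection of results on matching the distributions of a given process.}
\begin{center}
\scriptsize
\begin{tabular}{llll}
\hline
Article & Target & Dates matched & Process obtained\\
\hline
Skorokhod (1965), Bass (1983) & Martingale & One fixed grid, jointly & Continuous martingale\\
Kellerer (1972) & Martingale & All dates, one at a time & Markov martingale, may jump\\
Dupire (1994), Lowther (2008) & Martingale, regular marginals & All dates, one at a time & Continuous martingale\\
Brunick and Shreve (2013) & Continuous It\^o process & All dates, one at a time$^a$ & Continuous It\^o process\\
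F\"ollmer, Wu, and Yor (2000) & Brownian motion & All sets of $k$ dates & Continuous, with drift\\
This paper & L\'evy martingale with jumps & All $\Delta$-separated sets & Continuous martingale\\
\hline
\end{tabular}

\medskip
\emph{Note.} $a$. Jointly with a running functional of the path.
\end{center}
\end{table}

Table 1 summarizes the closest results in the opposite direction. On one fixed grid, a martingale can be interpolated by a continuous martingale through repeated Skorokhod embedding. For data confined to a known lattice, the bare existence of a continuous explanation is therefore classical. That construction is tied to its grid and does not control the distribution anywhere else, so an observer who shifts the grid or samples at random times may reject it. Local volatility models match a continuum of dates, but only one date at a time, and so do not match the joint law of successive returns. F\"ollmer, Wu, and Yor (2000) match joint laws, but their target is Brownian motion and their process is not a martingale. To our knowledge, no earlier construction gives a continuous martingale with the joint laws of a jump process on all grids of a given minimum spacing.

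This paper provides one. For a class of L\'evy processes that includes the usual jump-diffusions, we construct a continuous martingale with stationary increments whose returns over horizons of at least $\Delta$ are exactly independent and exactly distributed as those of the jump model. We call it a twin of that model. The equality holds in finite and infinite samples, with or without microstructure noise. There are also twins with any prescribed jump share below one, so that shares of 0\%, 1\%, 10\%, and 99\% can all generate the same data. We complement this with a converse, which shows that the minimum spacing is the only obstacle to identification.

The result has two further implications. In probability theory, it shows that L\'evy's theorem, by which a continuous process with independent increments is Gaussian, fails when independence is required only of increments of length at least $\Delta$, even among martingales. In derivative pricing, it extends the fit of a continuous model from European options to all discretely monitored claims with separated fixing dates.

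Section 2 describes the model and states the main results. Section 3 explains how the bursts are constructed and treats stochastic volatility and options. Section 4 concludes. The Appendix contains the proofs.

\section{Jump identification from noisy tick data}

\subsection{A model for noisy tick data}

We treat martingale log-prices and martingale prices together. Fix $\theta\in\{0,1\}$ and set
\[
S(x)=x \quad\text{if }\theta=0,\qquad S(x)=e^x-1\quad\text{if }\theta=1.
\]
A process $Z$ with $Z_0=0$ is called \emph{fair} if $S(Z)$ is a martingale. The case $\theta=0$ is the usual one in econometrics, and $\theta=1$ describes a discounted price under a pricing measure. Let $\gamma_s$ be the $N(-\theta s/2,s)$ density. Its Fourier transform is $\hat\gamma_s=e^{sq}$, where $q(u)=-(u^2+i\theta u)/2$.

The efficient log-price $X$ is a fair L\'evy process. Thus $E(e^{iuX_t})=e^{t\Psi(u)}$ with
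\begin{equation}\label{eq:levy}
\Psi(u)=\sigma^2q(u)+\int\big(e^{iux}-1-iuS(x)\big)\,\nu(\dd x),\qquad \int_{|x|>1}|S(x)|\,\nu(\dd x)<\infty .
\end{equation}
Drift and stochastic volatility are added in Section 3.3.

\medskip
\noindent\textbf{Assumption (J).} \emph{$\sigma>0$, and $\nu(\dd x)\ge\kappa\,\gamma_\eta(x)\,\dd x$ for some $\kappa,\eta>0$.}
\medskip

The assumption holds for normally distributed jumps with any mean (Press, 1967; Merton, 1976), for two-sided exponential jumps (Kou, 2002), and for the model of Carr, Geman, Madan, and Yor (2002) with a diffusion term. It does not restrict the activity of the jumps or require symmetry.

Prices $Y_0,Y_1,\ldots$ are recorded at times $0=\tau_0<\tau_1<\cdots$. We call the observation scheme \emph{$\Delta$-separated} if $\tau_{i+1}\ge\tau_i+\Delta$ for all $i$, and if $Y_i$ and $\tau_{i+1}$ are measurable functions of $X_{\tau_0},\ldots,X_{\tau_i}$ and of a random element that is independent of $X$. This allows for dependent noise, rounding, outliers, and durations that respond to past observations.

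For a non-constant square-integrable martingale $X$ with stationary increments and continuous martingale part $X^c$, the jump share is
\begin{equation}\label{eq:JV}
JV=1-\frac{E([X^c]_1)}{E([X]_1)}.
\end{equation}
With ergodic increments, this is the long-run fraction of quadratic variation that comes from jumps.

\subsection{A continuous twin of the jump model}

A process $\tilde X$ is a \emph{$\Delta$-twin} of $X$ if it is c\`adl\`ag and fair, has stationary and ergodic increments, and
\begin{equation}\label{eq:twin}
(\tilde X_{t_1},\ldots,\tilde X_{t_n})\overset{d}{=}(X_{t_1},\ldots,X_{t_n})
\end{equation}
for every $n$ and all $0=t_0<t_1<\cdots<t_n$ with $\min_j(t_j-t_{j-1})\ge\Delta$. By stationarity, the returns of the two processes then agree in law on every such grid, wherever it starts.

\begin{theorem}\label{th:main}
Let $X$ follow Eq.~\eqref{eq:levy} and satisfy Assumption (J), and let $\Delta>0$.
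\begin{enumerate}
\item[(i)] $X$ has a continuous $\Delta$-twin of the form
\[
\tilde X_t=-\frac\theta2\int_0^t\tilde\sigma_r^2\,\dd r+\int_0^t\tilde\sigma_r\,\dd W_r,
\]
where $W$ is a Brownian motion and $\tilde\sigma$ is adapted and bounded away from zero. If $\nu$ is finite and has a continuous density, $\tilde\sigma$ can be taken c\`adl\`ag.
\item[(ii)] If $\theta=0$ and $E(X_1^2)<\infty$, then for every $\rho\in[0,1)$ the process $X$ has a $\Delta$-twin with $JV=\rho$.
\end{enumerate}
\end{theorem}
\begin{proof} See Appendix A.4.\end{proof}

The last sentence of part (i) places the twin of a conventional jump-diffusion in the class of continuous models with c\`adl\`ag volatility that is commonly used as the null hypothesis of jump tests.

\begin{corollary}\label{co:data}
Under any $\Delta$-separated observation scheme, the sequence $(\tau_i,Y_i)_{i\ge0}$ has the same law for $X$ and for each of its $\Delta$-twins.
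\end{corollary}
\begin{proof} See Appendix A.5.\end{proof}

Every estimator and test statistic therefore has the same distribution in the jump model and in its continuous twin. In particular, a test that is valid for all continuous models rejects $X$ with probability no greater than its level, however long the sample.

\subsection{Identification of the jump component}

We now show that the minimum spacing is exactly what prevents identification. Suppose that the durations $\tau_{i+1}-\tau_i$ are i.i.d.\ and positive, and that $Y_i=X_{\tau_i}+e_i$ with i.i.d.\ noise. The price, the durations, and the noise are mutually independent. The law of the noise is unknown. We require only that its characteristic function does not vanish identically outside a bounded set. This holds, for example, if the noise has an exponential moment or lives on a lattice. Let $\mathcal X$ be the class of all non-constant square-integrable martingales with stationary increments.

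\begin{theorem}\label{th:id}
The law of $(\tau_i,Y_i)_{i\ge0}$ determines $JV$ throughout $\mathcal X$ if and only if
\begin{equation}\label{eq:short}
P(\tau_1<d)>0\qquad\text{for every }d>0.
\end{equation}
If Eq.~\eqref{eq:short} fails, the data generated by any L\'evy process in $\mathcal X$ that satisfies Assumption (J) are compatible with every value of $JV$ in $[0,1)$.
\end{theorem}
\begin{proof} See Appendix A.5.\end{proof}

The positive half is in the spirit of the observation that random sampling removes aliasing (Shapiro and Silverman, 1960). The substance of the theorem is the negative half. It applies to durations with a density on $[\Delta,\infty)$, for which the data reveal the joint law of returns on a continuum of grids.

\section{The role of volatility bursts}

\subsection{Construction of the bursts}

The price can be written as a sum of independent blocks, each of which moves only during an interval of length $\Delta$. A separated grid visits each block at most once while it is moving. It is therefore enough to match, for every $t$, the joint law of a block's value at time $t$ and its terminal value.

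Consider first a single jump $J$ with mean zero that arrives at a random time $T$, after an earlier Brownian move $G$. Following Hall (1968), we represent the jump as a fair bet between two levels $a<G<b$. Given only $(a,b)$, the starting point $G$ has a density on $(a,b)$. We choose a martingale diffusion on this interval for which that density is quasi-stationary. Its coefficient is the ratio of a potential to a density, as in the related problem of Cox, Hobson, and Ob\l\'oj (2011). We then run the diffusion on a clock that gives its exit time the law of $T$. Until it exits, it is distributed as if it had not moved. After it exits, it is distributed as if it had jumped. This is the burst.

The main difficulty comes from asymmetric jumps, which are compensated by a drift that a continuous martingale cannot follow. We first collect the compensated process into small fair steps at random times. This changes the two-date laws slightly. We then cancel the change exactly, by introducing dependence between auxiliary Gaussian jumps that occur before, during, and after the steps. Assumption (J) supplies these jumps. The use of signed product measures that leave selected marginals unchanged is familiar from F\"ollmer, Wu, and Yor (2000). Here the correction must also preserve the martingale property and consist of jumps that can in turn be replaced by bursts.

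\subsection{The magnitude of the bursts}

The twin depends on $\Delta$, and its volatility must become more extreme as $\Delta$ decreases. Let $\theta=0$, and let $\tilde X=\int\tilde\sigma\,\dd W$ be any continuous twin with $K=\sup_tE(\tilde\sigma_t^4)<\infty$. It\^o's formula and the Cauchy--Schwarz inequality give $E(\tilde X_t^4)\le6\sqrt K\int_0^tE(\tilde X_r^4)^{1/2}\dd r$, and hence $E(\tilde X_\Delta^4)\le9K\Delta^2$. Since $E(X_\Delta^4)\ge\Delta\int x^4\nu(\dd x)$,
\begin{equation}\label{eq:size}
\sup_tE(\tilde\sigma_t^4)\ \ge\ \frac1{9\Delta}\int x^4\,\nu(\dd x).
\end{equation}
This reconciles Theorem~\ref{th:main} with high-frequency asymptotics, which hold the process fixed while the sampling interval shrinks. A prior bound on volatility can exclude the twin. Prices observed with spacing $\Delta$ cannot verify that bound.

\subsection{Stochastic volatility and option prices}

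\begin{corollary}\label{co:sv}
Let $X_t=Z_t+L_{\Lambda_t}$. Here $Z$ is a continuous It\^o semimartingale with $Z_0=0$, $\Lambda_t=\int_0^t\ell_r\,\dd r$ is adapted with $\ell\ge\underline\ell>0$, and $L$ is a L\'evy process as in Theorem~\ref{th:main}, independent of the filtration of $(Z,\Lambda)$. For every $\Delta>0$, there is a continuous It\^o semimartingale $\tilde X$ for which Eq.~\eqref{eq:twin} holds jointly with the paths of $(Z,\Lambda)$. If $\theta=0$, it has the same drift as $X$. If $\theta=1$ and $e^Z$ is a martingale, then so is $e^{\tilde X}$.
\end{corollary}
\begin{proof} See Appendix A.5.\end{proof}

As an example, take $\dd X_t=a_t\,\dd t+\sqrt{V_t}\,(\varrho\,\dd B_t+\sqrt{1-\varrho^2}\,\dd W_t)+\dd J_t$ with $|\varrho|<1$, where $J$ has Gaussian jumps arriving with intensity $\ell_t$. Suppose that $(a,V,\ell,B)$ is independent of $W$ and of the Poisson measure that drives $J$, and that $\underline\ell\le\ell_t\le K_0V_t$ for a constant $K_0$. Assigning the variance $(1-\varrho^2)\ell_t/K_0$ to $L_\Lambda$ puts this model in the required form. The corollary thus covers leverage, rough volatility, and the models of Bates (1996) and Pan (2002) with an arbitrarily small floor on the variance.

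For $\theta=1$, the continuous martingale $e^{\tilde X}$ assigns the same time-zero price as $e^X$ to every payoff whose fixing dates are at least $\Delta$ apart and at least $\Delta$ from today. This includes European options of all maturities from $\Delta$ onward, forward-start options, cliquets, and discretely monitored Asian, barrier, and variance contracts.

\section{Concluding remarks}

This paper shows that the burst of volatility hypothesis holds in an exact form. When observations have a minimum spacing, the standard L\'evy jump models can be replaced by continuous ones that no sample of prices can tell apart from them, and the jump share can be changed at will. An estimate of that share should then be read as a statement about a particular time scale, or as conditional on a restriction on volatility. This applies to small estimates as well as to large ones.

Some questions remain open. We do not know whether the lower bound on the jump density can be removed, and our extension to stochastic volatility does not cover simultaneous jumps in price and volatility. The results also do not apply to data that record the path between ticks, such as continuously valid quotes or trades triggered by a level crossing. Such data are a natural place to look for evidence on jumps that does not depend on assumptions about volatility.

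\appendix
\section{Proofs}

\subsection{Notation}

Changing the unit of time multiplies $\Psi$ by a constant and preserves Assumption (J). In Sections A.1--A.4 we therefore take $\Delta=5$. The intervals $I_i=[i-1,i]$, $i=1,\ldots,5$, are called \emph{phases}. A \emph{block} is a c\`adl\`ag path $\omega$ with $\omega_t=0$ for $t\le0$ and $\omega_t=\omega_5$ for $t\ge5$. For finite signed measures on blocks, $Q*Q'$ is the image of $Q\otimes Q'$ under addition of paths. The \emph{symbol} of $Q$ is
\[
\Phi_t[Q](u,v)=\int\exp\{iu\omega_t+iv(\omega_5-\omega_t)\}\,Q(\dd\omega).
\]
It is linear in $Q$, and $\Phi_t[Q*Q']=\Phi_t[Q]\,\Phi_t[Q']$. We write $Q\sim Q'$ if the symbols agree for all $t$. For probability laws, this means that $(\omega_t,\omega_5)$ has the same distribution under both, for every $t$.

Since $S(x+y)=S(x)+S(y)+\theta S(x)S(y)$, a sum of independent fair processes is fair. A signed density $\mu$ is called fair if $\int S(x)\mu(x)\,\dd x=0$. Let $\sB_i^s$ be the law of the Brownian motion with exponent $sq$ that runs during $I_i$ and is constant otherwise.

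An \emph{atom} is either one of the laws $\sB_i^s$, or the law of $B_t+J1_{\{t\ge T\}}$ where:
\begin{itemize}
\item $B$ is zero or has one of the laws $\sB_i^s$;
\item $T$ is independent of $(B,J)$ and takes values in an interval $[t_1,t_2]\subset[1,5]$, on which it has a c\`adl\`ag density bounded away from zero, and $B$ is constant after $t_1$;
\item given $B$, the size $J$ has a fair, continuous, strictly positive density that depends measurably on $B_5$, and $E|S(J)|<\infty$.
\end{itemize}
Let $\cC$ be the set of finite measures that are countable nonnegative combinations of finite convolutions of atoms. It is closed under convolution and under countable sums of finite total mass.

\subsection{Replacing fair jumps by bursts}

\begin{lemma}\label{le:burst}
Let $Q\in\cC$ be a probability law with $\int|S(\omega_5)|\,\dd Q<\infty$, and let $s>0$. Then $\sB_1^s*Q\sim\tilde Q$, where $\tilde Q$ is the law of a continuous fair process. Its quadratic variation has a c\`adl\`ag density, which is at least $s$ on $[0,1)$.
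\end{lemma}

\begin{proof}
First let $Q$ be a single atom with a jump. Let $W$ have law $\sB_1^s$, independently of the atom, and put $G=W_1$. We work conditionally on $B$ and write $f$ for the density of $J$.

\emph{Two-point representation.} Let $c=\int S^+f=\int S^-f$. At time $t_1$, given the past and $G=x$, draw $(a,b)$ from the probability density
\[
k(a,b\mid x)=c^{-1}\{S(b-x)-S(a-x)\}\,f(a-x)f(b-x),\qquad a<x<b.
\]
Let $\xi$ equal $b$ with probability
\[
\frac{S(x)-S(a)}{S(b)-S(a)}=\frac{-S(a-x)}{S(b-x)-S(a-x)},
\]
and $a$ otherwise. Integrating out the other endpoint shows that $\xi-x$ has density $f$.

\emph{The diffusion.} Given $(a,b)$, the density of $G$ is proportional to $\gamma_s(x)k(a,b\mid x)$. Hence the conditional density $m$ of $S(G)$ is continuous and strictly positive on the closed interval $[y_0,y_1]=[S(a),S(b)]$. Define
\[
\Gamma(x,y)=\frac{2(x\wedge y-y_0)(y_1-x\vee y)}{y_1-y_0},\qquad \varsigma^2(y)=\frac1{m(y)}\int_{y_0}^{y_1} m(x)\Gamma(x,y)\,\dd x .
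\]
The function $\varsigma$ is continuous on the interval and positive in its interior. Let $M$ be the driftless diffusion with coefficient $\varsigma$, started at $S(G)$ and stopped at its exit time $\zeta$. It is obtained by the usual time change of an independent Brownian motion, which is measurable in all parameters. Its expected occupation density, when started at $x$, is $\Gamma(x,y)\varsigma^{-2}(y)$.

Put $m_r(\dd y)=P(M_r\in\dd y,\ \zeta>r\mid a,b)$. By the choice of $\varsigma$, we have $\int_0^\infty m_r\,\dd r=m$. Applying the killed semigroup at time $r$ to both sides gives $\int_r^\infty m_{r'}\,\dd r'=m_r$. Therefore
\begin{equation}\label{eq:qsd}
m_r=e^{-r}m .
\end{equation}
In particular, $\zeta<\infty$ almost surely. As $M$ is a bounded martingale, $S^{-1}(M_\zeta)$ has the law of $\xi$ given $(G,a,b)$.

\emph{The burst.} Let $H(t)=-\log P(T>t)\in[0,\infty]$, and set $\tilde J_t=S^{-1}(M_{H(t)})-G$. This process vanishes up to $t_1$, is continuous, and stops moving strictly before $t_2$. We compare $W+B+\tilde J$ with $W+B+J1_{\{\cdot\ge T\}}$.

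Given $(W,B)$, the terminal value $\tilde J_5$ has density $f$. So the symbols agree for $t\le t_1$, and also for $t\ge t_2$. Let $t_1<t<t_2$. By Eq.~\eqref{eq:qsd}, the event $A=\{\zeta>H(t)\}$ has probability $P(T>t)$ for every $(a,b)$, and given $A$ the triple $(a,b,G+\tilde J_t)$ has the law of $(a,b,G)$. By the Markov property, given $A$ the pair $(G+\tilde J_t,G+\tilde J_5)$ has the law of $(G,G+J)$. Thus $G+\tilde J_5$ has the law of $G+J$ both unconditionally and given $A$. It therefore has that law given $A^c$, where $\tilde J_t=\tilde J_5$. This proves that the symbols agree at $t$.

For $t\ge t_1$ we have $S(W_t+B_t+\tilde J_t)=S(B_5)+e^{\theta B_5}M_{H(t)}$. The terminal value is integrable, so the process is fair. The density of $[\tilde J]$ is $\varsigma^2(M_{H(t)})H'(t)/S'(G+\tilde J_t)^2$ until the exit and zero afterward, and it is c\`adl\`ag.

For general $Q$, draw at time zero the finite convolution of atoms that is to be used. If it contains $n\ge1$ atoms with jumps, write $\sB_1^s=(\sB_1^{s/n})^{*n}$ and pair one factor with each of them. Add the resulting independent continuous processes and the remaining Brownian atoms. The mixture over the initial draw is fair because its terminal value is integrable.
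\end{proof}

\subsection{Removing the compensator}

Fix $0<\epsilon\le\eta$, $\lambda>0$, $\beta>0$, and a finite measure $\nu_0$ with compact support. Put
\[
\psi=\beta q+\psi_0,\qquad \psi_0(u)=\int\big(e^{iux}-1-iuS(x)\big)\nu_0(\dd x),\qquad h=\hat\gamma_{\epsilon/4},
\]
and let $\sL$ be the law of the L\'evy process with exponent $\psi$ that runs during $I_3$. Below, $C$ denotes constants that depend only on these fixed objects and may change from line to line.

For a signed density $\mu$ and a function $g$ on $I_i$, let $\sJ_i[\mu;g]$ be the image of $\mu(x)g(t)\,\dd x\,\dd t$ under $(x,t)\mapsto x1_{[t,\infty)}$. We abbreviate $\sJ_i[\mu]=\sJ_i[\mu;1]$, $\sJ_i=\sJ_i[\gamma_\eta]$, and $\sB_i=\sB_i^\epsilon$. The compound Poisson law on $I_i$ and the auxiliary process are
\[
\sN_i=e^{-\lambda}\sum_{r\ge0}\frac{\lambda^r}{r!}\,\sJ_i^{*r},\qquad \sR=\sR^{\epsilon,\lambda}=\sB_1*\sN_2*\sN_3*\sB_4*\sN_5\in\cC .
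\]

\emph{An order relation.} Write $\Pi\preceq Q$ if both $Q+\Pi$ and $Q-\Pi$ belong to $\cC$. This implies $|\Pi|\le Q$. The relation is preserved when $\Pi$ changes sign, when an element of $\cC$ is added to $Q$, and under countable sums for which the right side has finite mass. It is also preserved under convolution, because
\begin{equation}\label{eq:polar}
Q*Q'\pm\Pi*\Pi'=\tfrac12\big\{(Q+\Pi)*(Q'\pm\Pi')+(Q-\Pi)*(Q'\mp\Pi')\big\}.
\end{equation}
Let $\mu$ be a continuous fair signed density with $\|\mu\|:=\sup|\mu|/\gamma_\eta<\infty$. Then, for c\`adl\`ag $g$,
\begin{equation}\label{eq:order1}
\sJ_i[\mu]\preceq2\|\mu\|\,\sJ_i,\qquad \sJ_3[\mu;g]\preceq4\|\mu\|\,\|g\|_\infty\,\sJ_3\qquad(i\ge2).
\end{equation}
Indeed, $\gamma_\eta\pm\mu/(2\|\mu\|)$ are positive multiples of fair, positive, continuous densities. The second relation follows by applying the identity in Eq.~\eqref{eq:polar} to the size and the time of the jump. If, in addition, $\int\mu=0$ and $w$ is a bounded function of the terminal value of the Brownian motion, then
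\begin{equation}\label{eq:order2}
(w\sB_i)*\sJ_{i+1}[\mu]\preceq2\|w\|_\infty\|\mu\|\;\sB_i*\sJ_{i+1}.
\end{equation}
This holds because $\gamma_\eta\pm w(B_5)\mu/(2\|w\|_\infty\|\mu\|)$ is an admissible conditional jump density for an atom.

\emph{Gaussian bounds.} Write $\langle F\rangle$ for the signed density with Fourier transform $F$. In the cases below, it is fair exactly when $F'(0)=0$ (for $\theta=0$) or $F(-i)=F(0)$ (for $\theta=1$). The functions $q$, $\psi_0$, and $\hat\gamma_s$ have this property, and so do their sums and products. We use the estimates
\begin{align}
\|\langle q^m\hat\gamma_s\rangle\|&\le C^{m+1}m!, && s\in\{\epsilon/4,\epsilon/2\},\ m\ge0,\label{eq:g1}\\
\|\langle\psi_0^j\hat\gamma_s\rangle\|&\le Cs^{-5/2}, && 0<s\le\epsilon/4,\ 0\le j\le4.\label{eq:g2}
\end{align}
For the first, note that $\langle q^m\hat\gamma_s\rangle=\partial_s^m\gamma_s$. On the complex circle $|s'-s|=s/2$ we have $\operatorname{Re}(1/s')\ge2/(3s)$, so $|\gamma_{s'}(x)|\le Ce^{-\theta x/2-x^2/(3s)}\le C\gamma_\eta(x)$. Cauchy's estimate gives Eq.~\eqref{eq:g1}. For the second, $\langle\psi_0^j\hat\gamma_s\rangle$ is a fixed linear combination of derivatives of order at most four of the $N(0,s)$ density, averaged over shifts in a fixed compact set. These derivatives are bounded by $Cs^{-5/2}e^{-x^2/(4s)}\le Cs^{-5/2}e^{-x^2/\eta}$, and bounded shifts of $e^{-x^2/\eta}$ are at most $C\gamma_\eta$.

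\begin{lemma}\label{le:flex}
For $i\in\{1,4\}$, $p\in\{3,4\}$, and $l\ge0$, there is a signed measure $\Pi^i_{p,l}$ on blocks that move only during $I_i\cup I_{i+1}$, whose terminal value has Fourier transform $h^p\psi^l$, such that
\[
\Pi^i_{p,l}\preceq C^{l+1}\,l!\;\sB_i*\sN_{i+1}.
\]
\end{lemma}

\begin{proof}
We have $\psi^l=\sum_{m+k=l}\binom lk\beta^mq^m\psi_0^k$. It is therefore enough to obtain the transform $h^pq^m\psi_0^k$ with the constant $C^{m+k+1}m!\,k!$.

Let $\mu=\langle h^{p-2}q^m\rangle$, $\bar\mu=\int\mu\in\{0,1\}$, and $\mu_0=\mu-\bar\mu\gamma_{3\epsilon/4}$. Then $\mu_0$ is fair and has zero mass. With the bounded weight $w=\gamma_{\epsilon/4}/\gamma_\epsilon$, set
\[
\Xi=\bar\mu\,\sB_i+(w\sB_i)*\sJ_{i+1}[\mu_0].
\]
Its terminal transform is $\bar\mu h^4+h(h^{p-2}q^m-\bar\mu h^3)=h^{p-1}q^m$. By Eqs.~\eqref{eq:order2} and \eqref{eq:g1},
\[
\Xi\preceq C^{m+1}m!\,(\sB_i+\sB_i*\sJ_{i+1}).
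\]

Next let $r=\lfloor k/4\rfloor+1$ and write $k=k_1+\cdots+k_r$ with $0\le k_j\le4$. The fair signed densities $\mu_j=\langle\psi_0^{k_j}\hat\gamma_{\epsilon/(4r)}\rangle$ satisfy $\|\mu_j\|\le Cr^{5/2}$ by Eq.~\eqref{eq:g2}, and the product of their transforms is $h\psi_0^k$. Hence $\Xi*\sJ_{i+1}[\mu_1]*\cdots*\sJ_{i+1}[\mu_r]$ has terminal transform $h^pq^m\psi_0^k$. By Eq.~\eqref{eq:order1}, it is
\[
\preceq C^{m+r+1}m!\,r^{5r/2}\;\sB_i*\big(\sJ_{i+1}^{*r}+\sJ_{i+1}^{*(r+1)}\big).
\]
The series for $\sN_{i+1}$ shows that $C^r(r+1)!\,\sN_{i+1}-\sJ_{i+1}^{*r}-\sJ_{i+1}^{*(r+1)}\in\cC$. Finally,
\[
r^{5r/2}(r+1)!\le C^rr^{7r/2}\le C^{k+1}(k+1)^{7k/8+7/2}\le C^{k+1}k!\,. \qedhere
\]
\end{proof}

\begin{lemma}\label{le:comp}
There is a probability law $Q\in\cC$ with $\sR^{\epsilon,\lambda}*\sL\sim Q$. Under $Q$, the continuous part of the path has total quadratic variation $2\epsilon$.
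\end{lemma}

\begin{proof}
\emph{Step 1: Approximation by fair steps.} Divide $I_3$ into intervals of length $\delta$, where $1/\delta$ is an integer. Let $\tilde\sL$ be the law of the process that makes one jump in each interval. The jump times are uniform, the sizes have Fourier transform $e^{\delta\psi}$, and all are independent. As $\beta>0$, the sizes have a positive continuous density, so $\tilde\sL\in\cC$.

Put $z=\psi(u)-\psi(v)$. For $t=2+j\delta+r\in I_3$ with $0\le r\le\delta$,
\[
\frac{\Phi_t[\tilde\sL]}{\Phi_t[\sL]}=\Big(1-\frac r\delta\Big)e^{-rz}+\frac r\delta\,e^{(\delta-r)z}=1+\sum_{n\ge2}c_n(t)z^n,
\]
where
\[
c_n(t)=\frac1{n!}\Big\{\Big(1-\frac r\delta\Big)(-r)^n+\frac r\delta(\delta-r)^n\Big\}.
\]
The ratio equals one for $t\notin I_3$. Each $c_n$ vanishes at the division points, is piecewise smooth, and satisfies
\begin{equation}\label{eq:cn}
\|c_n'\|_\infty\le(n+2)\,\delta^{n-1}/n!\,.
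\end{equation}

\emph{Step 2: An exact correction.} The symbol of $\sJ_3[\mu;c_n']$ is $c_n(t)\{\hat\mu(u)-\hat\mu(v)\}$ for $t\in I_3$, and zero otherwise. Define
\[
D_{n,l,l'}=\Pi^1_{3,l}*\Big(\sJ_3[\langle h\psi\rangle;c_n']*\Pi^4_{4,l'}-\sJ_3[\langle h\rangle;c_n']*\Pi^4_{4,l'+1}\Big).
\]
Its symbol vanishes outside $I_3$. We have the identity
\[
\{h(u)\psi(u)-h(v)\psi(v)\}-\psi(v)\{h(u)-h(v)\}=h(u)\,z,
\]
so on $I_3$ the symbol equals $c_n(t)\,h(u)^4h(v)^4\,\psi(u)^l\psi(v)^{l'}z$. Now set
\[
\Pi=-\sum_{n\ge2}\ \sum_{l+l'=n-1}\binom{n-1}{l}(-1)^{l'}D_{n,l,l'},\qquad \mathsf K=\sB_1*\sN_2*\sJ_3*\sB_4*\sN_5 .
\]
By Lemma~\ref{le:flex} and Eqs.~\eqref{eq:order1} and \eqref{eq:cn},
\[
D_{n,l,l'}\preceq C^n\,l!\,(l'+1)!\,\frac{(n+2)\delta^{n-1}}{n!}\;\mathsf K\qquad(l+l'=n-1).
\]
Since $\binom{n-1}l\,l!\,(l'+1)!\le n!$, the series converges in total variation for small $\delta$, and
\begin{equation}\label{eq:small}
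\Pi\preceq\Big(\sum_{n\ge2}n(n+2)C^n\delta^{n-1}\Big)\mathsf K .
\end{equation}
The constant $C$ does not depend on $\delta$. We fix $\delta$ so small that the sum in Eq.~\eqref{eq:small} is at most $\lambda e^{-\lambda}$.

Let $\mathsf G=\sB_1*\sB_4$. Its symbol on $I_3$ is $h(u)^4h(v)^4$. The binomial formula and Step 1 therefore give, for all $t$,
\begin{equation}\label{eq:corr}
\Phi_t[\Pi]=\Phi_t[\mathsf G]\Big(1-\frac{\Phi_t[\tilde\sL]}{\Phi_t[\sL]}\Big).
\end{equation}
Put $p_0=e^{-3\lambda}$ and $\sR'=\sR-p_0\mathsf G+p_0\Pi$. In the expansion of $\sR$, the term without jumps is $p_0\mathsf G$, and the terms with exactly one jump in $I_3$ add up to $\lambda e^{-\lambda}\mathsf K$. So $\sR-p_0\mathsf G-\lambda e^{-\lambda}\mathsf K\in\cC$, and Eq.~\eqref{eq:small} shows that $\sR'\in\cC$. Moreover, $\sR'$ has mass $1-p_0$ and is absolutely continuous with respect to $\sR$. By Eq.~\eqref{eq:corr},
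\begin{equation}\label{eq:step}
\sR*\sL\ \sim\ \mathsf E+\sR'*\sL,\qquad\text{where }\ \mathsf E=p_0\,\mathsf G*\tilde\sL\in\cC .
\end{equation}

\emph{Step 3: Iteration.} Let $\sR_j=\sR^{2^{-j}\epsilon,\,2^{-j}\lambda}$, so that $\sR_{j-1}=\sR_j*\sR_j$. Apply Eq.~\eqref{eq:step} to $\sR_j$, with its own $\delta$, and call the resulting measures $\mathsf E_j$ and $\sR_j'$. Then
\[
\sR_{j-1}*\sL\ \sim\ \sR_j*\mathsf E_j+\sR_j'*(\sR_j*\sL).
\]
After $n$ substitutions, the term that still contains $\sL$ is a positive measure of mass at most $(1-e^{-3\lambda})^n$, which tends to zero. Hence
\[
\sR*\sL\ \sim\ Q:=\sum_{j\ge1}\sR_1'*\cdots*\sR'_{j-1}*\sR_j*\mathsf E_j\ \in\cC .
\]
Under each of $\sR_j$, $\sR_j'$, and $\mathsf E_j$, the continuous part has quadratic variation $2^{1-j}\epsilon$. These amounts add up to $2\epsilon$ in every term.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

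Choose $0<\epsilon\le\eta$ with $3\epsilon<\sigma^2$, and let $\lambda=\kappa/4$. Then $\nu'=\nu-3\lambda\gamma_\eta$ is a L\'evy measure with $\nu'\ge\lambda\gamma_\eta$. Let $\sL'$ be the law of the fair L\'evy process on $I_3$ with Gaussian variance $\sigma^2-3\epsilon$ and L\'evy measure $\nu'$. Define the block law
\[
\mathsf Z=\sB_1^\epsilon*\sR^{\epsilon,\lambda}*\sL'.
\]
It has independent increments, and its exponents in the five phases add up to $\Psi$.

\emph{Step 1: A continuous block.} Write $\nu'=\sum_{m\ge1}\nu_m$, with each $\nu_m$ finite and compactly supported. Give the $m$th piece the fraction $2^{-m}$ of $\epsilon$, of $\lambda$, and of $\sigma^2-3\epsilon$. By the L\'evy--It\^o decomposition, $\mathsf Z$ is the law of a convergent sum of independent blocks $Z^m$. The law of $Z^m$ is $\sB_1^{2^{-m}\epsilon}*\sR^{2^{-m}\epsilon,2^{-m}\lambda}*\sL_m$, with $\sL_m$ as in Section A.3.

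By Lemma~\ref{le:comp}, $Z^m$ has the same symbol as a fair block $\check Z^m$ with finitely many jumps, whose continuous part has quadratic variation $3\cdot2^{-m}\epsilon$. By Lemma~\ref{le:burst}, it also has the same symbol as a continuous fair block $\tilde Z^m$. Take these blocks independent over $m$.

The tail sums $T_{n,n'}=\sum_{m=n}^{n'}Z^m_5$ satisfy $E|S(T_{n,n'})|\to0$ as $n,n'\to\infty$. For $\theta=0$, this is $L^1$ martingale convergence. For $\theta=1$, it follows from $T_{n,n'}\to0$ in probability and $E(e^{T_{n,n'}})=1$. The tail sums of $\tilde Z^m$ and $\check Z^m$ are fair and have these same terminal laws. By Doob's maximal inequality, $\tilde Z=\sum_m\tilde Z^m$ and $\check Z=\sum_m\check Z^m$ converge uniformly in probability. The limits are fair, by $L^1$ convergence of $S$ applied to the partial sums, and both have the symbol of $\mathsf Z$. The block $\tilde Z$ is continuous. Its quadratic variation is $\sum_m[\tilde Z^m]$, which is absolutely continuous with density at least $\epsilon$ on $I_1$.

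If $\nu$ is finite and has a continuous density, the infinite sum can be avoided. Both $\int S^+\dd\nu'$ and $\int S^-\dd\nu'$ are positive. So there is a continuous, compactly supported function $\chi$ with $0\le\chi<1$ and $\int S\chi\,\dd\nu'=\int S\,\dd\nu'$. The measure $(1-\chi)\nu'$ has a fair, positive, continuous density, and its compound Poisson law on $I_3$ belongs to $\cC$. Apply Lemma~\ref{le:comp} once, with $\nu_0=\chi\nu'$, convolve with this compound Poisson law, and apply Lemma~\ref{le:burst}. The resulting block $\tilde Z$ has a c\`adl\`ag volatility.

\emph{Step 2: Assembly.} Let $Z^{(k)}$, $k\in\mathbb Z$, be i.i.d.\ fair blocks, and let $U$ be independent and uniform on $[0,1)$. Set
\begin{equation}\label{eq:assemble}
X_t^*=\sum_{k\in\mathbb Z}\big(Z^{(k)}_{t+U-k}-Z^{(k)}_{U-k}\big),\qquad t\ge0.
\end{equation}
Only finitely many terms are nonzero on a bounded time interval. The process is fair in the filtration generated by $U$ and the histories of the blocks. Its increments are stationary and ergodic, since they are a factor of the suspension flow over an i.i.d.\ sequence. If the blocks have law $\mathsf Z$, then at each time exactly one block is in each phase. In that case $X^*$ is, given $U$, a L\'evy process with exponent $\Psi$.

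Fix a grid $0=t_0<\cdots<t_n$ with spacing at least five, and condition on $U$. At most one of the points $t_j+U-k$ lies in $(0,5)$. The values of the $k$th block on the grid thus consist of zeros, at most one intermediate value, and copies of its terminal value. Their joint law is determined by the symbol. The blocks are independent, so Eq.~\eqref{eq:twin} holds for $X^*$ whenever the law of the blocks is $\sim\mathsf Z$.

Using $\tilde Z$ gives a continuous twin whose quadratic variation has a density $\tilde\sigma^2\ge\epsilon$. A continuous fair process has the form $M-\theta[M]/2$ for a continuous local martingale $M$, and $W=\int\tilde\sigma^{-1}\dd M$ is a Brownian motion. This proves part (i).

\emph{Step 3: The jump share.} Let $\theta=0$ and $\Sigma=E(X_1^2)<\infty$. The series for $\tilde Z$ and $\check Z$ now converge in $L^2$, and both blocks have expected quadratic variation $\Sigma$. The continuous martingale part contributes $\Sigma$ for $\tilde Z$ and $3\epsilon$ for $\check Z$. Let each block in Eq.~\eqref{eq:assemble} be, independently, a copy of $\check Z$ with probability $\pi$ and of $\tilde Z$ otherwise. The symbol is unchanged, so we again obtain a twin, and
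\[
JV=\pi\,(1-3\epsilon/\Sigma).
\]
As $\pi\in[0,1]$ is arbitrary and $\epsilon$ can be arbitrarily small, part (ii) follows. \qed

\subsection{Remaining proofs}

\begin{proof}[Proof of Corollary \ref{co:data}]
Say that a law on c\`adl\`ag paths has property $(P_t)$ if, on every grid that starts at $t$ and has spacing at least $\Delta$, its increments are distributed as those of $X$. A twin has property $(P_0)$.

Suppose that $(P_t)$ holds and $t'\ge t+\Delta$. The increment over $[t,t']$ has the L\'evy law and is independent of the increments on any separated grid that starts at $t'$. For almost every value of that increment, the conditional law of the path therefore gives the L\'evy distribution on all such grids whose later points are rational. Any separated grid can be approached from the right by such grids. By right-continuity, the conditional law has property $(P_{t'})$.

Now condition on the independent random element of the scheme and apply this argument successively with $t'=\tau_1,\tau_2,\ldots$. At each step, $\tau_{i+1}$ is known from the values already sampled, and the next increment has the same conditional law as for $X$.
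\end{proof}

\begin{proof}[Proof of Theorem \ref{th:id}]
If Eq.~\eqref{eq:short} fails, the scheme is $\Delta$-separated for some $\Delta>0$. The claim then follows from Theorem~\ref{th:main}(ii) and Corollary~\ref{co:data}.

Suppose that Eq.~\eqref{eq:short} holds, and let $X\in\mathcal X$ with $X_0=0$. Write $\phi_d$ and $\varphi$ for the characteristic functions of $X_d$ and of the noise. Given $\tau_1=d$, the characteristic function of $Y_1-Y_0$ is $\phi_d|\varphi|^2$. It is continuous in $d$, because $X$ is continuous in $L^2$. The data therefore determine it for all $d$ in the support of $\tau_1$, which accumulates at zero. Letting $d\to0$ determines $|\varphi|^2$. Hence $\phi_d(u)$ is determined for these $d$ and for all $u$ with $\varphi(u)\ne0$. The set of such $u$ is unbounded and contains a neighborhood of zero.

We use the following fact (Jacod and Protter, 2012, Theorem 3.3.1). Let $X$ be a semimartingale with no fixed jump at time one, and let $g$ be continuous with $g(x)=cx^2+o(x^2)$ at zero. Then, as $d\to0$,
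\[
\sum_{j\le1/d}g(X_{jd}-X_{(j-1)d})\ \overset{p}{\to}\ c\,[X^c]_1+\sum_{t\le1}g(X_t-X_{t-}).
\]
For $g(x)=x^2$, the expectations also converge, so these nonnegative sums converge in $L^1$ and are uniformly integrable. Since $0\le1-\cos(ux)\le u^2x^2/2$, the same is true for $g(x)=1-\cos(ux)$. By stationarity,
\[
\Theta(u):=\lim_{d\to0}\frac{1-\operatorname{Re}\phi_d(u)}d=\frac{u^2}2E([X^c]_1)+E\sum_{t\le1}\big\{1-\cos\big(u(X_t-X_{t-})\big)\big\}.
\]
By dominated convergence, $2\Theta(u)/u^2$ tends to $E([X]_1)$ as $u\to0$ and to $E([X^c]_1)$ as $|u|\to\infty$. Both limits are determined by the data, and so is $JV$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:sv}]
Let $(\mathcal G_t)$ be the filtration of $(Z,\Lambda)$. Take an independent continuous $(\underline\ell\Delta)$-twin $\tilde L$ of $L$, with volatility $\tilde\sigma$, and put $\tilde X=Z+\tilde L_\Lambda$. The clock $\Lambda$ maps a grid with spacing at least $\Delta$ to one with spacing at least $\underline\ell\Delta$. So Eq.~\eqref{eq:twin} holds conditionally on $\mathcal G_\infty$.

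Consider the filtration generated by $\mathcal G_t$ and the history of $\tilde L$ and its volatility up to $\Lambda_t$. By independence, $(\mathcal G_t)$-martingales remain martingales in it. The process $S(\tilde L_\Lambda)$ is a continuous martingale given $\mathcal G_\infty$, and hence a local martingale in this filtration. Also, $[\tilde L_\Lambda]_t=\int_0^t\tilde\sigma^2_{\Lambda_r}\ell_r\,\dd r$, and the covariation of $\tilde L_\Lambda$ with $Z$ is zero. Thus $\tilde X$ is a continuous It\^o semimartingale. For $\theta=0$, its drift is that of $Z$, as is the drift of $X$. For $\theta=1$, if $e^Z$ is a martingale, then $e^{\tilde X}$ is a positive local martingale with $E(e^{\tilde X_t})=E(e^{Z_t})=1$, and hence a martingale.
\end{proof}

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=0pt}
\item A\"it-Sahalia, Y., 2002. Telling from discrete data whether the underlying continuous-time model is a diffusion. \emph{Journal of Finance} 57, 2075--2112.
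\item A\"it-Sahalia, Y., 2004. Disentangling diffusion from jumps. \emph{Journal of Financial Economics} 74, 487--528.
\item A\"it-Sahalia, Y., Jacod, J., 2009. Testing for jumps in a discretely observed process. \emph{Annals of Statistics} 37, 184--222.
\item Barndorff-Nielsen, O.~E., Shephard, N., 2004. Power and bipower variation with stochastic volatility and jumps. \emph{Journal of Financial Econometrics} 2, 1--37.
\item Bass, R.~F., 1983. Skorokhod imbedding via stochastic integrals. \emph{S\'eminaire de Probabilit\'es} XVII, 221--224.
\item Bates, D.~S., 1996. Jumps and stochastic volatility: Exchange rate processes implicit in Deutsche Mark options. \emph{Review of Financial Studies} 9, 69--107.
\item Brunick, G., Shreve, S., 2013. Mimicking an It\^o process by a solution of a stochastic differential equation. \emph{Annals of Applied Probability} 23, 1584--1628.
\item Carr, P., Geman, H., Madan, D.~B., Yor, M., 2002. The fine structure of asset returns: An empirical investigation. \emph{Journal of Business} 75, 305--332.
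\item Christensen, K., Oomen, R.~C.~A., Podolskij, M., 2014. Fact or friction: Jumps at ultra high frequency. \emph{Journal of Financial Economics} 114, 576--599. arXiv:2602.10925.
\item Cox, A.~M.~G., Hobson, D., Ob\l\'oj, J., 2011. Time-homogeneous diffusions with a given marginal at a random time. \emph{ESAIM: Probability and Statistics} 15, S11--S24.
\item Dupire, B., 1994. Pricing with a smile. \emph{Risk} 7, 18--20.
\item Eraker, B., Johannes, M., Polson, N., 2003. The impact of jumps in volatility and returns. \emph{Journal of Finance} 58, 1269--1300.
\item F\"ollmer, H., Wu, C.-T., Yor, M., 2000. On weak Brownian motions of arbitrary order. \emph{Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques} 36, 447--487.
\item Hall, W.~J., 1968. On the Skorokhod embedding theorem. Technical report, Stanford University.
\item Jacod, J., Protter, P., 2012. \emph{Discretization of Processes}. Springer.
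\item Kellerer, H.~G., 1972. Markov-Komposition und eine Anwendung auf Martingale. \emph{Mathematische Annalen} 198, 99--122.
\item Kou, S.~G., 2002. A jump-diffusion model for option pricing. \emph{Management Science} 48, 1086--1101.
\item Lee, S.~S., Mykland, P.~A., 2008. Jumps in financial markets: A new nonparametric test and jump dynamics. \emph{Review of Financial Studies} 21, 2535--2563.
\item Lowther, G., 2008. Fitting martingales to given marginals. arXiv:0808.2319.
\item Merton, R.~C., 1976. Option pricing when underlying stock returns are discontinuous. \emph{Journal of Financial Economics} 3, 125--144.
\item Pan, J., 2002. The jump-risk premia implicit in options: Evidence from an integrated time-series study. \emph{Journal of Financial Economics} 63, 3--50.
\item Press, S.~J., 1967. A compound events model for security prices. \emph{Journal of Business} 40, 317--335.
\item Shapiro, H.~S., Silverman, R.~A., 1960. Alias-free sampling of random noise. \emph{Journal of the Society for Industrial and Applied Mathematics} 8, 225--248.
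\item Skorokhod, A.~V., 1965. \emph{Studies in the Theory of Random Processes}. Addison-Wesley.
\end{list}

\end{document}
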